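\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Conformal and Affine Sum Rules for Vacuum Creation by Strong Gravitational Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The vacuum creation of massless particles is studied in space-times formed by an inhomogeneous dilaton and plane gravitational waves of arbitrary amplitude and polarization. We prove that the vacuum decay exponents of such a space-time and of its dual, in which time and the longitudinal coordinate are exchanged, add up exactly to the integral of $[C^2+60(\xi-1/6)^2R^2]/(1920\pi)$. The weak-field expression of Zeldovich and Starobinsky is therefore a sharp upper bound in strong inhomogeneous fields. For backgrounds that coincide with their duals, the vacuum persistence probability is obtained in closed form. An infinite hierarchy of further sum rules yields lower bounds on the number of created particles. The results describe the vacuum creation in conformal general relativity beyond the mean field approximation, and they apply to the axial gravitons of Einstein's theory. The known sum rule for the Friedmann Universe is recovered as the homogeneous case.
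\end{abstract}

\section{Introduction}

Creation of particles from the vacuum is the most direct quantum effect of a classical gravitational field~\cite{Parker,Grishchuk}, and in several cosmological models it is the origin of the primordial matter. Its theory is well developed in two regimes. In a homogeneous Universe each mode is an oscillator with a variable frequency. In a weak field one can expand in powers of the curvature. The Early Universe, however, need not belong to either regime. In a strong inhomogeneous field infinitely many modes are coupled, and few exact statements are available.

Zeldovich and Starobinsky~\cite{ZS} found that the creation of massless scalars by a weak homogeneous field is governed by the invariant $C^2+60(\xi-1/6)^2R^2$. Here $C^2$ is the square of the Weyl tensor, $R$ is the scalar curvature, and $\xi$ is the curvature coupling. The same quadratic form appears for weak inhomogeneous fields, but only its timelike Fourier components contribute~\cite{Frieman,BFM,FVZ}. A local formula of this kind was proposed for general fields~\cite{WSF} and has been disputed~\cite{FNP}. Beyond the second order, one has resummed heat kernels for conformally flat metrics, which are exact for quadratic potentials~\cite{FMP}, and numerical or semiclassical methods~\cite{ST}. The strongest general result known to us is due to Ageeva and Stepanov~\cite{AS}. With the aid of the Zakharov--Faddeev trace identities~\cite{ZF}, they showed that the curvature-squared formula for graviton creation is exact in an asymptotically static flat Friedmann Universe. Their method requires homogeneity, since it reduces the field equation to a one-dimensional Schr\"odinger equation.

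The problem is central to the conformal general relativity (CGR) of Pervushin et al.~\cite{CGR,CGR0}. There the gravitational field is represented by the Dirac dilaton and the Maurer--Cartan forms of the affine group, and the primordial gravitons and Higgs bosons are created from the vacuum. The effect was estimated in Ref.~\cite{CGR} from an approximate solution of the Bogoliubov equations in the mean field approximation. The nonzeroth dilaton harmonics and the strong waves of the model were left out of the background.

The aim of this paper is to treat the vacuum creation exactly, with both of these retained. For backgrounds depending on time and on one spatial coordinate we obtain: i) the exact sum rule (\ref{main}), valid at any field strength; ii) a sharp upper bound on the decay of the vacuum and a lower bound on the particle number; and iii) a closed expression for the vacuum persistence probability in an infinite-dimensional family of inhomogeneous fields. As in Ref.~\cite{ZF}, the sum rule comes from analyticity of a determinant. Our spectral parameter is the squared transverse momentum, and its negative values describe particle creation in a second space-time. An exchange of space and time was used earlier to relate particular solvable electromagnetic backgrounds~\cite{DH}.

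In Section~2 we introduce the variables and the dual space-time. Section~3 is devoted to the dispersion relation for the vacuum amplitude. In Section~4 we derive the curvature sum rule and extend it to a periodic Universe. Its consequences for gravitons and Higgs bosons are given in Section~5, and Section~6 summarizes the results. Appendices~A and~B contain the proofs of two properties of the determinant. In Appendix~C we count the gravitons created in the rigid state.

\section{Quantum fields on strong plane waves}

\subsection{Conformal variables and the mode equation}

Let us consider the interval
\begin{equation}\label{metric}
ds^2=e^{-2D}\,\widetilde{ds}^2,\qquad
\widetilde{ds}^2=e^{2\gamma}(d\eta^2-dx^2)-h_{AB}\,dy^Ady^B,\qquad \det h=1,
\end{equation}
where $A,B=1,2$, and $D,\gamma,h$ are smooth functions of $(\eta,x)$. This is the general local form of a metric with two commuting spacelike Killing vectors whose orbits admit orthogonal surfaces. The matrix $h$ carries both polarizations of a strong wave. The single-component wave of Ref.~\cite{CGR} has $\gamma=0$ and $h={\rm diag}(e^{2g},e^{-2g})$. The mean field background has $\gamma=0$, $h=1$, $e^{-D}=a(\eta)$.

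We put $\hbar=c=1$ and
\[
\Box=\partial_\eta^2-\partial_x^2,\qquad (\partial f)^2=(\partial_\eta f)^2-(\partial_xf)^2,\qquad d{\cal V}=e^{2\gamma-4D}d\eta\,dx .
\]
The sign of the curvature is such that $R=6a''/a^3$ in the Friedmann Universe.

Let $\phi$ be a real massless field obeying $(\nabla^\mu\nabla_\mu+\xi R)\phi=0$. The case $\xi=0$ describes the Higgs boson in the epoch when its mass is negligible. It also reproduces the bilinear action of the affine graviton of Ref.~\cite{CGR}; on an inhomogeneous background we take this covariant extension as the definition of the affine graviton. The substitution $\phi=e^{D}\chi(\eta,x)e^{i{\bf k}\cdot{\bf y}}$ with ${\bf k}=k{\bf n}$, $|{\bf n}|=1$, gives
\begin{gather}
[\Box+U+k^2w]\chi=0,\label{mode}\\
w=e^{2\gamma}h^{AB}n_An_B>0,\qquad U=-e^{D}\Box e^{-D}+\xi e^{2\gamma-2D}R.\label{Uw}
\end{gather}

We call the background \emph{localized} if $\gamma$, $h-1$ and $U$ have compact support in the $(\eta,x)$ plane. We call it \emph{periodic} if these functions have a period $L$ in $x$ and vanish for large $|\eta|$. No smallness is assumed, and no field equation is imposed on the background. Until Section~4.2 we consider the localized case.

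In the past and in the future Eq.~(\ref{mode}) is the free Klein--Gordon equation with mass $k$. It defines the Bogoliubov operators $\alpha,\beta$, which act on functions of the longitudinal momentum. Each pair $({\bf k},-{\bf k})$ remains in the vacuum with probability $\det(1+\beta^\dagger\beta)^{-1}$~\cite{Berezin}. We define the decay exponent $\Gamma$ per unit transverse area by $|\langle0_{\rm out}|0_{\rm in}\rangle|^2=e^{-\Gamma\cdot{\rm Area}}$. Then
\begin{equation}\label{Gamma}
\sigma(k^2)=\frac12\Tr\ln(1+\beta^\dagger\beta)\ge0,\qquad
\Gamma=\int\frac{d^2k}{(2\pi)^2}\,\sigma
=\frac1{4\pi}\Big\langle\int_0^\infty\sigma(\mu)\,d\mu\Big\rangle ,
\end{equation}
where $\langle\cdots\rangle$ is the average over the direction ${\bf n}$. The number of created particles per unit area satisfies
\begin{equation}\label{number}
\mathsf N=\int\frac{d^2k}{(2\pi)^2}\Tr\beta^\dagger\beta\ \ge\ 2\Gamma .
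\end{equation}

\subsection{The dual space-time}

The interval
\begin{equation}\label{dual}
ds_\star^2=e^{-2D}\left[e^{2\gamma}(dx^2-d\eta^2)-h_{AB}\,dy^Ady^B\right]
\end{equation}
is built from the same functions, but its time is $x$. It is obtained from (\ref{metric}) by $y\to iy$ and a change of the overall sign, so $R_\star=-R$. Its mode equation is $[-\Box-U+k^2w]\chi=0$, which is Eq.~(\ref{mode}) with $k^2\to-k^2$.

We define $\sigma(-k^2)$ as the quantity $\frac12\Tr\ln(1+\beta^\dagger\beta)$ of the dual space-time. Thus, $\sigma(\mu)$ is nonnegative on both half-axes, and the dual decay exponent is
\begin{equation}\label{Gstar}
\Gamma_\star=\frac1{4\pi}\Big\langle\int_{-\infty}^0\sigma(\mu)\,d\mu\Big\rangle\ge0 .
\end{equation}

\section{Dispersion relation for the vacuum amplitude}

\subsection{The Feynman determinant}

In this Section ${\bf n}$ is fixed, and $U$ and $q=w-1>-1$ are arbitrary real smooth functions supported in a square $Q$. The operator $\Box$ is self-adjoint in $L^2(\mathbb R^2)$. For $\im z<0$ its resolvent $G_z=(\Box+z)^{-1}$ has the kernel
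\begin{equation}\label{green}
G_z(\eta,x)=i\int\frac{dp}{4\pi E_p}\,e^{-iE_p|\eta|+ipx}
=\frac{i}{2\pi}K_0\!\left(\sqrt{z(x^2-\eta^2)}\right),
\end{equation}
where $E_p=\sqrt{p^2+z}$ and the square roots have positive real parts. Let $V=U+zq$, and let $\cK(z)$ be the operator $G_zV$ in $L^2(Q)$.

One has $|K_0(\zeta)|\le c|\zeta|^{-1/2}$ for $\re\zeta\ge0$, and $|x^2-\eta^2|^{-1/2}$ is locally integrable. Hence $\cK$ is a Hilbert--Schmidt operator, analytic in $z$ and continuous up to the real axis except at $z=0$. Its regularized determinant~\cite{Simon}
\[
\cZ(z)={\det}_2(1+\cK)=\det\left[(1+\cK)e^{-\cK}\right]
\]
has the following four properties. Below, $c$ denotes positive constants.

\smallskip
(a) \emph{Growth.} The inequality $\ln|\det_2(1+\cK)|\le\frac12\|\cK\|_2^2$ gives
\begin{equation}\label{growth}
\ln|\cZ(z)|\le\tfrac12\|\cK\|_2^2\le c\left(|z|^{-1/2}+|z|^{3/2}\right).
\end{equation}
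The function $K_0$ has only a logarithmic branch point. Therefore, for $0<|z|\le1$, $\cZ$ continues analytically to the wider sector $|\arg(iz)|\le3\pi/4$ with the same bound.

(b) \emph{Absence of zeros.} A zero of $\cZ$ with $\im z<0$ would give $f=-\cK f\ne0$. Then $\chi=-G_zVf$ is a nonzero solution of $(\Box+U+zw)\chi=0$ in $L^2(\mathbb R^2)$. The imaginary part of the scalar product with $\chi$ yields $\im z\int w|\chi|^2=0$, which is impossible.

(c) \emph{Boundary values.} For all real $\mu\ne0$,
\begin{equation}\label{bv}
\ln|\cZ(\mu-i0)|=\sigma(\mu).
\end{equation}
For $\mu>0$ this is the Schwinger relation~\cite{Schwinger}, which we prove in Appendix~A for the present regularization. For $\mu<0$ we use the symmetry $\overline{G_{-\bar z}(x,\eta)}=-G_z(\eta,x)$ of the kernel (\ref{green}). The dual potential $V_\star(z)=-U+zq$ obeys $\overline{V_\star(-\bar z)}=-V(z)$. The two signs cancel, so $\cZ_\star(-\bar z)=\overline{\cZ(z)}$. Eq.~(\ref{bv}) for $\mu<0$ is thus the Schwinger relation of the dual space-time.

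(d) \emph{Asymptotics.} For $z=-i\lambda$, $\lambda\to+\infty$, one has to all orders
\begin{equation}\label{asym}
\ln\cZ(z)\sim\frac{i}{4\pi}\Big[b_{-1}z+b_0-\sum_{n\ge0}\frac{n!\,A_{n+2}}{z^{n+1}}\Big],
\end{equation}
where the coefficients are real and
\begin{equation}\label{b}
b_{-1}=-\int(w\ln w-w+1),\qquad b_0=-\int\Big[U\ln w+\frac1{12}(\partial\ln w)^2\Big].
\end{equation}
Integrals without an indicated measure are taken over $d\eta\,dx$. The $A_j$ are the Seeley--DeWitt coefficients, defined as follows. For the elliptic operator ${\cal H}=w^{-1}(-\triangle+U)$ in the Euclidean plane one writes
\begin{equation}\label{heat}
\Tr\left(e^{-s{\cal H}}-e^{s\triangle}\right)\sim\frac1{4\pi}\sum_{j\ge0}s^{j-1}A_j ,
\end{equation}
and in these local expressions one replaces $-\triangle$ by $\Box$ and $-(\nabla f)^2$ by $(\partial f)^2$. The standard formula~\cite{Vass} gives
\begin{equation}\label{A2}
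A_2=\int\frac1w\left[\frac12\Big(U-\frac16\Box\ln w\Big)^2+\frac1{360}(\Box\ln w)^2\right].
\end{equation}
The expansion (\ref{asym}) is proved in Appendix~B.

\subsection{Moments of the transverse spectrum}

By (b) and (c), $\Phi=\ln|\cZ|$ is harmonic in the lower half-plane and has the boundary values $\sigma\ge0$. Put $z=re^{-i\vartheta}$, $\lambda=r\sin\vartheta$, and introduce the subtracted Poisson integral
\begin{equation}\label{poisson}
\Phi_0(z)=\frac\lambda\pi\int_{-\infty}^\infty\sigma(\mu)\left[\frac1{|z-\mu|^2}-\frac{\Theta(|\mu|-1)}{\mu^2}\right]d\mu ,
\end{equation}
where $\Theta$ is the step function. It converges by (\ref{growth}) and has the same boundary values. Splitting the integral at $|\mu|=2\max(r,1)$, one finds $\Phi_0\ge-c(1+r^{3/2})$.

The difference $\Phi-\Phi_0$ extends by odd reflection to a harmonic function in the punctured plane. Hence
\[
\Phi-\Phi_0=\sum_{n\ge1}(c_nr^n+c_{-n}r^{-n})\sin n\vartheta\ \le\ c\,(r^{-1/2}+r^{3/2}).
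\]
We multiply this inequality by $n\sin\vartheta\pm\sin n\vartheta\ge0$ and integrate over $0<\vartheta<\pi$. The limits $r\to\infty$ and $r\to0$ show that $c_{\pm n}=0$ for $n\ge2$ and that $c_{-1}\le0$.

Suppose that $c_{-1}<0$. Since $\Phi_0(-i\lambda)=O(\lambda^{-1/2})$ at small $\lambda$, we would have $|\cZ(-i\lambda)|\le e^{-c/\lambda}$. Take $t=(iz)^{-2/3}$ as a new variable. By (a), the function $\cZ\exp(-c't^{3/4})$ with a large $c'$ is bounded and analytic for $\re t\ge1$. It would decrease faster than any exponential along the real $t$ axis. By the Phragm\'en--Lindel\"of principle~\cite{Levin} such a function vanishes identically, in contradiction with (b). Hence $c_{-1}=0$ and $\Phi=\Phi_0+c_1\lambda$.

According to (\ref{asym}), $\Phi(-i\lambda)/\lambda$ is bounded as $\lambda\to\infty$. Monotone convergence in (\ref{poisson}) then gives $\int_{|\mu|>1}\sigma\mu^{-2}d\mu<\infty$, so the subtraction can be absorbed in $c_1$. The remaining Poisson integral is $o(\lambda)$ on the imaginary axis. The real part of (\ref{asym}) now fixes the linear term and yields
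\[
\lim_{\lambda\to\infty}\int_{-\infty}^\infty\frac{\lambda^2\sigma(\mu)}{\lambda^2+\mu^2}\,d\mu=\frac{A_2}4 .
\]
Therefore $\sigma$ is integrable. Restoring the imaginary part, we obtain the dispersion relation
\begin{equation}\label{disp}
\ln\cZ(z)=\frac i{4\pi}(b_{-1}z+b_0)+\frac1{i\pi}\int_{-\infty}^\infty\frac{\sigma(\mu)\,d\mu}{z-\mu}.
\end{equation}

Recall the Hamburger--Nevanlinna theorem~\cite[Theorem~3.2.1]{Akh}: if the Stieltjes transform of a finite positive measure has along the imaginary axis an asymptotic series in $1/z$ with real coefficients, then all moments of the measure exist and are given by these coefficients. Thus, Eqs.~(\ref{asym}) and (\ref{disp}) lead to the exact sum rules
\begin{equation}\label{moments}
\int_{-\infty}^\infty\mu^n\sigma(\mu)\,d\mu=\frac{n!}4A_{n+2},\qquad n=0,1,2,\ldots
\end{equation}

\section{The curvature sum rule}

\subsection{Summation over directions and the Maurer--Cartan forms}

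Eqs.~(\ref{Gamma}), (\ref{Gstar}) and (\ref{moments}) give $\Gamma+\Gamma_\star=\langle A_2\rangle/(16\pi)$. Let us express this average in four-dimensional terms. We write $h={\bf e}^T{\bf e}$ with $\det{\bf e}=1$ and introduce the symmetric Maurer--Cartan form of the dyad ${\bf e}$ and its covariant divergence,
\[
\omega^R_i=\tfrac12\,{\bf e}\,(h^{-1}\partial_ih)\,{\bf e}^{-1},\qquad
\hat\tau=\tfrac12\,{\bf e}\,\partial^i(h^{-1}\partial_ih)\,{\bf e}^{-1}.
\]
The indices $i,j=\eta,x$ are raised with ${\rm diag}(1,-1)$. These matrices are symmetric and traceless. We represent such a matrix $X$ by the complex number $X_{11}+iX_{12}$, and denote the resulting numbers by $\omega_i$ and $\tau$.

Let $\rho=h^{AB}n_An_B$, and let $\varphi$ be the polar angle of ${\bf n}$. The unit vector $\nu=({\bf e}^T)^{-1}{\bf n}/\sqrt\rho$ has a polar angle $\psi$ with $d\psi=d\varphi/\rho$, because $\det{\bf e}=1$. Differentiation gives
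\[
\partial_i\rho=-2\rho\,\nu^T\omega^R_i\nu,\qquad
\Box\rho=\rho\,\nu^T\big(4\omega^{R\,i}\omega^R_i-2\hat\tau\big)\nu .
\]
Here $\omega^{R\,i}\omega^R_i$ is the unit matrix times $\omega^i\bar\omega_i$, and $\nu^T\omega^R_i\nu=\re(\omega_ie^{-2i\psi})$. Since $w=e^{2\gamma}\rho$, we find
\begin{gather}
\Box\ln w={\cal R}-2\re\big(\tau e^{-2i\psi}\big)-2\re\big(\omega^i\omega_i\,e^{-4i\psi}\big),\label{boxw}\\
{\cal R}=2\Box\gamma+2\omega^i\bar\omega_i .\nonumber
\end{gather}
The factor $1/w$ in (\ref{A2}) converts the average over $\varphi$ into the uniform average over $\psi$. In this average $\Box\ln w$ has the mean ${\cal R}$ and the variance $2|\tau|^2+2|\omega^i\omega_i|^2$. Hence
\begin{equation}\label{A2av}
\langle A_2\rangle=\int e^{-2\gamma}\left[\frac12\Big(U-\frac{\cal R}6\Big)^2+\frac{{\cal R}^2}{360}+\frac{|\tau|^2+|\omega^i\omega_i|^2}{30}\right].
\end{equation}

The nonzero components of the Ricci tensor of $\widetilde{ds}^2$ are
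\[
e^{2\gamma}\widetilde R^i{}_j=\delta^i_j\,\Box\gamma+2\re(\omega^i\bar\omega_j),\qquad
e^{2\gamma}\widetilde R^A{}_B=\tfrac12\,\partial^i(h^{-1}\partial_ih)^A{}_B .
\]
It follows that
\[
e^{2\gamma}\widetilde R={\cal R},\qquad
e^{4\gamma}\widetilde R^\mu{}_\nu\widetilde R^\nu{}_\mu=\tfrac12{\cal R}^2+2|\tau|^2+2|\omega^i\omega_i|^2 .
\]
The conformal transformation law $e^{2\gamma-2D}R={\cal R}+6e^D\Box e^{-D}$ and Eq.~(\ref{Uw}) give
\begin{equation}\label{UR}
U-{\cal R}/6=(\xi-1/6)\,e^{2\gamma-2D}R .
\end{equation}

The integral of $C^2$ is conformally invariant, and $\widetilde C^2$ differs from $2\widetilde R^\mu{}_\nu\widetilde R^\nu{}_\mu-\frac23\widetilde R^2$ by the Gauss--Bonnet density. The integral of that density vanishes, since the deformation $(\gamma,h)\to(t\gamma,h^t)$, $0\le t\le1$, connects $\widetilde{ds}^2$ with the flat metric without changing it outside the support. Therefore
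\begin{equation}\label{weyl}
\int C^2\,d{\cal V}=\int e^{-2\gamma}\left[\tfrac13{\cal R}^2+4|\tau|^2+4|\omega^i\omega_i|^2\right].
\end{equation}

Thus, Eqs.~(\ref{A2av})--(\ref{weyl}) establish the main result of the paper: \emph{for every localized background (\ref{metric}) and every $\xi$, the decay exponents of the vacuum in the space-time and in its dual obey}
\begin{equation}\label{main}
\Gamma+\Gamma_\star=\frac1{1920\pi}\int\left[C^2+60\Big(\xi-\frac16\Big)^2R^2\right]d{\cal V}.
\end{equation}

\subsection{The periodic Universe}

Let the background now be periodic, as for a Universe filled with standing waves. The modes are labelled by a Bloch phase $\theta$, and their longitudinal momenta lie in $(\theta+2\pi\mathbb Z)/L$. The function $\sigma(\mu)$, $\mu>0$, and the exponent $\Gamma$ per period are given by Eq.~(\ref{Gamma}) averaged over $\theta$.

The dual background is periodic in its time, so its decay exponent has to be understood as a rate. We multiply $U$ and $q$ by a smooth function of $x$ with values in $[0,1]$. It equals one on $N$ consecutive cells and falls to zero in the two adjacent cells in a way independent of $N$. The quantities of this localized problem carry the index $N$, and we define $\Gamma_\star=\lim\Gamma_{\star N}/N$. Let us show that this limit exists and that the sum rules survive.

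Let $\cK_\theta$ be the Bloch component of $\cK$ on one cell, and put
\[
F_{\rm per}(z,\epsilon)=\int_0^{2\pi}\frac{d\theta}{2\pi}\ln{\det}_2(1+\epsilon\cK_\theta),\qquad
F_N(z,\epsilon)=\ln{\det}_2(1+\epsilon\cK_N).
\]
The proof of (b) and Appendix~A apply to each $\cK_\theta$, with sums over $p$ in place of integrals. Hence $F_{\rm per}(z,1)$ is analytic for $\im z<0$, and its real part tends to $\sigma(\mu)$ locally uniformly on $\mu>0$.

Fix $z=-i\lambda$ with $\lambda$ large. For bounded $\eta$ the kernel (\ref{green}) decreases exponentially in $|x|$. The Hilbert--Schmidt norms of the blocks of $\cK_N$ between two cells therefore decrease exponentially with their distance. Expanding the traces in these blocks, we find
\[
\|\cK_N\|_2^2\le cN,\qquad
\frac1N\Tr\cK_N^{\,n}\to\int_0^{2\pi}\frac{d\theta}{2\pi}\Tr\cK_\theta^{\,n}\quad(n\ge2).
\]
By the estimate (\ref{apriori}) of Appendix~B, the functions $F_N/N$ are uniformly bounded in a fixed complex neighbourhood of $0\le\epsilon\le1$, where $F_{\rm per}$ is analytic for the same reason. Their Taylor coefficients at $\epsilon=0$ converge. Vitali's theorem gives $F_N(z,1)/N\to F_{\rm per}(z,1)$.

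The coefficients $b_j$ and $A_j$ are integrals of local densities. After division by $N$ they converge to the integrals over one cell. By (\ref{moments}), the positive measures $\sigma_N\,d\mu/N$ have convergent moments of all orders, and by (\ref{disp}) their Stieltjes transforms converge on a half-line. Hence they converge weakly, with all their moments, to a positive measure $\varsigma$ that represents $F_{\rm per}(z,1)$ in the form (\ref{disp}).

On $\mu>0$, Stieltjes inversion gives $d\varsigma=\sigma\,d\mu$. There is no atom at $\mu=0$, since for $\lambda\to0$
\[
\re F_{\rm per}(-i\lambda,1)\le\int_0^{2\pi}\frac{d\theta}{4\pi}\|\cK_\theta\|_2^2
\le c\int\frac{dp}{|p^2-i\lambda|}=O(\lambda^{-1/2}).
\]
Therefore the masses of the two half-axes converge separately. They are bounded uniformly in ${\bf n}$, so the limit commutes with the average over directions.

Thus, \emph{Eq.~(\ref{main}) holds for every periodic background, with all three terms taken per period.} The same is true for Eq.~(\ref{moments}), with $\sigma\,d\mu$ replaced by $d\varsigma$.

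\subsection{The Friedmann limit}

For $\gamma=0$, $h=1$ and $U=U(\eta)$, the Zakharov--Faddeev identity~\cite{ZF} for the occupation numbers $n_k$ reads
\[
\frac\Gamma L=\frac1{4\pi^2}\int_0^\infty k^2\ln(1+n_k)\,dk=\frac1{32\pi}\int U^2d\eta-\frac1{6\pi}\sum_j\kappa_j^3 .
\]
Here $-\kappa_j^2$ are the negative eigenvalues of $-\partial_\eta^2-U$. This provides an independent check of Eq.~(\ref{main}). The dual background is static, and its unstable modes have the growth rates $(\kappa_j^2-k^2)^{1/2}$. Their integral over $d^2k/(2\pi)^2$ is exactly $\kappa_j^3/(6\pi)$. The bound-state term of the trace identity is therefore the decay rate of the dual vacuum.

If $\xi=0$ and $a(\eta)$ is constant for large $|\eta|$, then $a$ is a positive zero-energy solution and there are no bound states. In this case $\Gamma_\star=0$, and we recover the sum rule of Ref.~\cite{AS}.

\section{Vacuum creation of gravitons and Higgs bosons}

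\subsection{Upper and lower bounds}

Since $\Gamma_\star\ge0$, Eq.~(\ref{main}) gives
\begin{equation}\label{upper}
\Gamma\le\frac1{1920\pi}\int\left[C^2+60\Big(\xi-\frac16\Big)^2R^2\right]d{\cal V}.
\end{equation}
The constant cannot be lowered, because equality is attained in Section~4.3. The right-hand side is the Zeldovich--Starobinsky expression. Parametric resonance may amplify some modes exponentially, but it cannot raise $\Gamma$ above this value. The local formula is exact precisely when the dual space-time creates no particles (in the periodic case, when its decay rate vanishes).

The bound extends to a periodic Universe that evolves forever. Suppose that $U$, $\gamma$, $h-1$, and the first two derivatives of $\gamma$ and $h$ are $O(|\eta|^{-1-\delta})$ with $\delta>0$, uniformly in $x$. We allow $U$ to have finitely many jumps in $\eta$. This covers the tails $U\propto\eta^{-2}$ of an initial de Sitter stage and of a final rigid stage.

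To prove it, we cut off $U,\gamma,\ln h$ smoothly at large $|\eta|$ and smooth the jumps. The integrals (\ref{A2av}) and (\ref{weyl}) converge as the cut-off is removed. In the interaction picture the generator of Eq.~(\ref{mode}) has norm at most $\sup_x|U+k^2q|/k$, so the operators $\beta$ converge in norm for each $k>0$. Fatou's lemma, applied to their singular values, preserves the inequality (\ref{upper}).

The higher sum rules give a bound in the opposite direction. By (\ref{moments}) and the Cauchy--Schwarz inequality,
\[
\tfrac14\langle A_3\rangle\le\Big\langle\int_0^\infty\mu\,\sigma\,d\mu\Big\rangle
\le\left(4\pi\Gamma\cdot\tfrac12\langle A_4\rangle\right)^{1/2}.
\]
Hence, for a localized or periodic background with $\langle A_3\rangle>0$,
\begin{equation}\label{lower}
\mathsf N\ge2\Gamma\ge\frac{\langle A_3\rangle^2}{16\pi\langle A_4\rangle}.
\end{equation}

Consider the affine gravitons and Higgs bosons of the CGR in the field of the full dilaton $D=D(\eta,x)$, with $\gamma=0$ and $h=1$. Then $U=\Box D-(\partial D)^2$, and the coefficients of the expansion (\ref{heat}) are
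\[
A_3=\frac1{12}\int\left[(\partial U)^2-2U^3\right],\qquad
A_4=\frac1{24}\int\Big[U^4-2U(\partial U)^2+\frac15(\Box U)^2\Big].
\]
Thus, for each species and for $A_3>0$,
\begin{equation}\label{twosided}
\frac{A_3^2}{32\pi A_4}\le\Gamma\le\frac1{32\pi}\int\left[\Box D-(\partial D)^2\right]^2 .
\end{equation}
The nonzeroth dilaton harmonics enter here with arbitrary amplitude.

\subsection{Exactly solvable strong fields}

Let a localized background have $D$, $\gamma$ and $h$ symmetric under $\eta\leftrightarrow x$. This reflection is an isometry between (\ref{metric}) and (\ref{dual}), so $\Gamma=\Gamma_\star$. Thus, \emph{for every such background}
\begin{equation}\label{selfdual}
\Gamma=\frac1{3840\pi}\int\left[C^2+60\Big(\xi-\frac16\Big)^2R^2\right]d{\cal V}.
\end{equation}
This family contains four arbitrary symmetric functions of two variables, and no solution of the mode equation is needed.

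As an example we take the single-component wave with $D=\gamma=0$, and $\xi=0$. Then $\omega_i=\partial_ig$, $\tau=\Box g$ and $U=0$. Eq.~(\ref{A2av}) gives
\begin{equation}\label{wave}
\Gamma+\Gamma_\star=\frac1{480\pi}\int\left[(\Box g)^2+3\big((\partial g)^2\big)^2\right].
\end{equation}
Although $g$ enters the mode equation through $e^{\pm2g}$, the result terminates at the fourth order. For a pulse $g=f(\eta^2+x^2)$, with any smooth compactly supported $f$, we obtain
\[
\Gamma=\frac1{120}\int_0^\infty t^2\left[f''(t)^2+3f'(t)^4\right]dt .
\]

\subsection{Comparison with metric gravitons}

The sum rule does not depend on the particular graviton action of the CGR. Let (\ref{metric}) with $h=1$ solve Einstein's equations with matter that carries no axial perturbations, for instance minimally coupled scalar fields. The axial gravitons then obey a single master equation~\cite{GS,Kodama}, which can be obtained as follows.

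For a mode with ${\bf k}$ along $y^1$, the perturbation is $dy^2\to dy^2+{\cal A}$, where ${\cal A}$ is a one-form in the three-dimensional space $(\eta,x,y^1)$. The Kaluza--Klein equation $d(e^{-3D}\!*\!d{\cal A})=0$ allows one to write $e^{-3D}\!*\!d{\cal A}=d\Omega$. The identity $dd{\cal A}=0$ becomes
\[
\partial^i(e^{2D}\partial_i\Omega)+k^2e^{2D+2\gamma}\Omega=0 .
\]
For $\chi=e^D\Omega$ this is Eq.~(\ref{mode}) with $w=e^{2\gamma}$ and $U=-\Box D-(\partial D)^2$.

Thus, whenever these $U$ and $w$ are localized or periodic, the axial gravitons of Einstein's theory satisfy
\begin{equation}\label{axial}
\Gamma+\Gamma_\star=\frac1{32\pi}\int e^{-2\gamma}\left[\Big(\Box D+(\partial D)^2+\frac13\Box\gamma\Big)^2+\frac1{45}(\Box\gamma)^2\right].
\end{equation}
The right-hand side remains an upper bound on $\Gamma$ under the decay conditions of Section~5.1. Eq.~(\ref{axial}) extends the graviton sum rule of Ref.~\cite{AS} to strongly inhomogeneous cosmologies.

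\subsection{The rigid state}

In the cosmology of Ref.~\cite{CGR} one has $a^2=2H_0\eta$ from the instant $\eta_I=a_I^2/(2H_0)$ on. We take the state whose modes $\chi$ are positive-frequency plane waves at $\eta_I$, so that $U=\Theta(\eta-\eta_I)/(4\eta^2)$. For the horizon volume $V_0=\frac{4\pi}3(2H_0)^{-3}$, the bound (\ref{upper}) and the calculation of Appendix~C give, for each species,
\begin{equation}\label{rigid}
-\ln|\langle0_{\rm out}|0_{\rm in}\rangle|^2\le\frac{a_I^{-6}}{1152},\qquad
N_g=\frac{a_I^{-6}}{72\pi^2}.
\end{equation}
Ref.~\cite{CGR} estimated $N_g\simeq\widetilde\gamma/(16a_I^6)$ with a Casimir coefficient $\widetilde\gamma\approx0.03$. The power $a_I^{-6}$ is confirmed, and its coefficient is fixed without this parameter. The value $a_I^{-1}=0.85\times10^{15}$ used there gives $N_g\approx5\times10^{86}$.

\section{Summary}

We derived an exact law for the vacuum creation of massless particles by a dilaton and strong gravitational waves depending on time and one spatial coordinate. The Feynman determinant is analytic in the squared transverse momentum. Its two boundary half-axes describe the given space-time and its dual, and this leads to the hierarchy (\ref{moments}). Summed over directions, the first member of the hierarchy becomes the curvature sum rule (\ref{main}), for both localized and periodic backgrounds.

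As a consequence, the Zeldovich--Starobinsky formula is a sharp upper bound at any field strength, and the particle number obeys the lower bound (\ref{lower}). For self-dual backgrounds the vacuum persistence probability is given exactly by Eq.~(\ref{selfdual}). These results remove the mean field approximation from the plane-symmetric background in the CGR. Eq.~(\ref{axial}) gives their counterpart for the axial gravitons of Einstein's theory.

Our treatment concerns linear quantum fields on a prescribed background, and the proof relies on the two Killing vectors. The upper bound controls the logarithms of the occupation numbers and does not bound their sum. Back reaction, polar gravitons mixed with matter, and fields depending on all four coordinates remain open problems.

\appendix
\numberwithin{equation}{section}

\section{Boundary Values of the Determinant}

Let $z=\mu-i0$ with $\mu>0$. Define the operators $J_\pm:L^2(dp)\to L^2(Q)$ by
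\[
(J_\pm f)(\eta,x)=\int\frac{dp}{\sqrt{4\pi E_p}}\,e^{\mp iE_p\eta+ipx}f(p).
\]
Since $\int dp/E_p^2<\infty$, the operators $J_\pm J_\pm^\dagger$ are Hilbert--Schmidt, so $J_\pm$ belong to the Schatten class $\mathfrak S_4$. From Eq.~(\ref{green}),
\[
G_z=G_{\rm ret}+iJ_-J_-^\dagger,\qquad
G_{\rm ret}=i\Theta(\eta-\eta')\big(J_+J_+^\dagger-J_-J_-^\dagger\big).
\]
The retarded kernel is bounded. Hence $\mathsf A=G_{\rm ret}V$ is a Volterra operator, and $\det_2(1+\mathsf A)=1$.

The solution that equals $J_-f$ in the past is $\chi=(1+\mathsf A)^{-1}J_-f$. In the future it equals $J_-\alpha f+J_+\beta f$, where
\[
\alpha=1+X,\qquad X=iJ_-^\dagger V(1+\mathsf A)^{-1}J_-,\qquad \beta=-iJ_+^\dagger V(1+\mathsf A)^{-1}J_- .
\]
Both $X$ and $\beta$ are Hilbert--Schmidt. Conservation of the Klein--Gordon charge gives $\alpha^\dagger\alpha=1+\beta^\dagger\beta$.

We have $1+\cK=(1+\mathsf A)(1+\mathsf B)$ with $\mathsf B=i(1+\mathsf A)^{-1}J_-J_-^\dagger V$. The operators $\mathsf B$ and $X$ have the same nonzero eigenvalues. The product rule~\cite{Simon}
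\[
{\det}_2[(1+S)(1+T)]={\det}_2(1+S)\,{\det}_2(1+T)\,e^{-\Tr ST},
\]
applied twice, yields
\begin{equation}\label{prod}
\cZ=e^{-\Tr\mathsf{AB}}\,{\det}_2\alpha,\qquad
|{\det}_2\alpha|^2=\det(1+\beta^\dagger\beta)\,e^{-\Tr(X+X^\dagger)} .
\end{equation}
In the second equality we used $\beta^\dagger\beta-X^\dagger X=X+X^\dagger$.

Finally, $X=iJ_-^\dagger VJ_-+X'$ with $X'=-iJ_-^\dagger V\mathsf A(1+\mathsf A)^{-1}J_-$. The first term is anti-Hermitian. The second is of trace class, and $\Tr X'=-\Tr\mathsf{AB}$. The exponential factors in (\ref{prod}) therefore cancel in the modulus, and $|\cZ|^2=\det(1+\beta^\dagger\beta)$.

\section{Large Momentum Expansion}

An expansion of the type (\ref{asym}) is expected from the Schwinger--DeWitt series. Rigorous Lorentzian expansions of related spectral functions were obtained by microlocal methods in Ref.~\cite{DW}. Here we give a direct proof for $\cZ$. We first treat a weak coupling $\epsilon$ and then continue to $\epsilon=1$.

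Put $z=-i\lambda$, $w_\epsilon=1+\epsilon q$ and $F(z,\epsilon)=\ln\det_2(1+\epsilon\cK)$, with $F(z,0)=0$. Choose a bounded convex complex neighbourhood ${\cal O}$ of $[0,1]$ in which $\re w_\epsilon\ge c_0>0$. For $\epsilon\in{\cal O}$ and large $\lambda$ we have $\im(z+\epsilon V)\le-c_0\lambda/2$. Hence ${\cal L}=\Box+z+\epsilon V$ is invertible, with $\|{\cal L}^{-1}\|\le2/(c_0\lambda)$.

It follows that $(1+\epsilon\cK)^{-1}=1-\epsilon{\cal L}^{-1}V$ is uniformly bounded in $L^2(Q)$. Since $\partial_\epsilon F=-\epsilon\Tr[(1+\epsilon\cK)^{-1}\cK^2]$, the function $F$ is analytic in ${\cal O}$, and
\begin{equation}\label{apriori}
|F(z,\epsilon)|\le c\,\|\cK\|_2^2=O(\lambda^{3/2}).
\end{equation}
The constant $c$ depends only on $c_0$, on ${\cal O}$, and on the suprema of $|U|$ and $|q|$.

For small $\epsilon$ we use the series $F=\sum_{n\ge2}(-1)^{n+1}\epsilon^n\Tr\cK^n/n$. Let
\[
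d\nu_n=(2\pi)^2\delta\Big(\sum_jp_j\Big)\prod_{j=1}^n\hat V(p_j)\frac{d^2p_j}{(2\pi)^2},\qquad
Y=\sum_{j<l}u_ju_l(P_j-P_l)^2,
\]
where $P_j=p_1+\dots+p_j$ and the squares are Lorentzian. Let $\mathbb E$ be the uniform average over the simplex $u_j\ge0$, $\sum u_j=1$.

We cut off the spatial momentum in one propagator. The loop integral is then absolutely convergent, and the cut-off operator tends to $\cK$ in the Hilbert--Schmidt norm. All denominators $z-(\ell+P_j)^2$ have the same imaginary part, so Feynman's parametrization applies. Integrating over $\ell_0$ and then over $\ell_1$, and removing the cut-off by dominated convergence, we obtain
\begin{equation}\label{loop}
\Tr\cK^n=\frac{i}{4\pi(n-1)}\int d\nu_n\;\mathbb E\,(z-Y)^{1-n}.
\end{equation}

Since $Y$ is real, $|z-tY|\ge\lambda$ for real $t$. The Taylor expansion of $(z-Y)^{1-n}$ in $Y$ through the order $M-1$ therefore has a remainder of modulus at most
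\[
\binom{n+M-2}{M}|Y|^M\lambda^{1-n-M}.
\]
With Euclidean norms, $|Y|^M\le n^{2M}\sum_j|p_j|^{2M}$. We use the delta function to remove the momentum that carries the weight. For $\lambda\ge1$ this gives
\[
\int|d\nu_n|\;\mathbb E|Y|^M\le c_M\,n^{2M+1}(c_*\lambda)^n ,
\]
where $c_*$ depends on the $L^1$ norms of $\hat U$ and $\hat q$ but not on $M$. The series can thus be summed in a disc $|\epsilon|\le\epsilon_0$, contained in ${\cal O}$, which is the same for all $M$. Expanding the retained terms also in $U/z$, we find in this disc
\begin{equation}\label{small}
F(z,\epsilon)=\frac i{4\pi}\sum_{j=-1}^{M-2}b_j(\epsilon)z^{-j}+O(\lambda^{1-M}).
\end{equation}

Let us identify the coefficients. The terms without $Y$ give the parts of (\ref{b}) without derivatives. For the term linear in $Y$ we set $V\to q$ and use $\mathbb E\,u_ju_l=1/[n(n+1)]$, which gives
\[
\int d\nu_n\,\mathbb EY=\sum_{m=1}^{n-1}\frac{m(n-m)^2}{n(n+1)}\int q^{n-2}(\partial q)^2=\frac{n(n-1)}{12}\int q^{n-2}(\partial q)^2 .
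\]
Summation over $n$ shows that $b_{-1}(\epsilon)$ and $b_0(\epsilon)$ are given by (\ref{b}) with $(w,U)$ replaced by $(w_\epsilon,\epsilon U)$.

For $j\ge1$ we compare with the Euclidean determinant $F_E$, built with $(z-\triangle)^{-1}$ and $z\to+\infty$. Its loops are given by (\ref{loop}) without the factor $i$ and with $p^2\to-|p|^2$. At each order $\epsilon^n$, $n\ge2$, one has
\[
\partial_z^2F_E=-\Tr({\cal H}_\epsilon+z)^{-2},\qquad {\cal H}_\epsilon=w_\epsilon^{-1}(-\triangle+\epsilon U).
\]
The Laplace transform of (\ref{heat}) then gives $b_j=-(j-1)!\,A_{j+1}$ in the Euclidean signature. At each order in $\epsilon$ this is an equality of integrals of differential polynomials for all $U$ and $q$. It is therefore an algebraic identity between their symbols, and it survives the change of signature.

Consequently, every $b_j(\epsilon)$ is the integral of a polynomial in $\epsilon$, $w_\epsilon^{\pm1}$, $\ln w_\epsilon$, and derivatives of $U$ and $q$. It is analytic in the whole of ${\cal O}$. The remainder in (\ref{small}) is thus analytic in ${\cal O}$. It is $O(\lambda^{3/2})$ there by (\ref{apriori}), and $O(\lambda^{1-M})$ in the disc.

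By the two-constants theorem~\cite{Levin}, its value at $\epsilon=1$ is
\[
O\big(\lambda^{\delta(1-M)+3(1-\delta)/2}\big),
\]
where the harmonic measure $\delta>0$ depends only on ${\cal O}$ and $\epsilon_0$. Since $M$ is arbitrary, the expansion (\ref{asym}) holds to all orders.

\section{Graviton Number in the Rigid State}

For comparison with Ref.~\cite{CGR} we add an elementary mean field calculation. The out-modes of the rigid state are $u=\sqrt{\pi\eta/4}\,H_0^{(2)}(k\eta)$, where $k$ is now the full momentum. Put $t=k\eta_I$ and $m(t)=\frac{\pi t}2[J_0^2(t)+Y_0^2(t)]$. For the initial state of Section~5.4, the mode equation gives
\begin{equation}\label{nk}
n(t)=\frac{|u'|^2+k^2|u|^2}{2k}\bigg|_{\eta_I}-\frac12=\frac{m''}8+\frac{m-1}2+\frac m{16t^2}.
\end{equation}
This function is $O(t^{-1}\ln^2t)$ at small $t$ and $O(t^{-4})$ at large $t$. The zero-squeezing condition of Ref.~\cite{CGR} would replace $u'$ by $u'-u/(2\eta)$. It produces a tail $1/(16t^2)$ and an infinite total number, which is why we use the state above.

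Nicholson's formula~\cite{Watson}, $J_0^2+Y_0^2=8\pi^{-2}\int_0^\infty K_0(2t\sinh v)\,dv$, gives the Mellin transform
\[
\hat m(s)=\int_0^\infty t^{s-1}m\,dt=\frac{\Gamma_{\rm E}\big(\frac{s+1}2\big)^3\,\Gamma_{\rm E}\big(-\frac s2\big)}{2\pi^{3/2}},\qquad-1<s<0,
\]
where $\Gamma_{\rm E}$ is Euler's function. We define the transforms of the separate terms in (\ref{nk}) by splitting the integrals at $t=1$ and continuing both parts analytically. A constant then has zero transform, and
\[
\hat n(s)=\Big[\frac{(s-1)(s-2)}8+\frac1{16}\Big]\hat m(s-2)+\frac12\hat m(s).
\]
For $1<s<4$ the left-hand side is a convergent integral. With $\hat m(1)=-1/\pi$ and $\hat m(3)=2/(3\pi)$ we obtain
\[
\int_0^\infty t^2n(t)\,dt=\frac1{48\pi},\qquad N_g=\frac{V_0}{96\pi^3\eta_I^3},
\]
which is the value given in Eq.~(\ref{rigid}).

\begin{thebibliography}{99}
\bibitem{Parker} L. Parker, Phys. Rev. {\bf 183}, 1057 (1969).
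\bibitem{Grishchuk} L.P. Grishchuk, Sov. Phys. JETP {\bf 40}, 409 (1975).
\bibitem{ZS} Ya.B. Zeldovich, A.A. Starobinsky, JETP Lett. {\bf 26}, 252 (1977).
\bibitem{Frieman} J.A. Frieman, Phys. Rev. D {\bf 39}, 389 (1989).
\bibitem{BFM} A. Boasso, S. Franchino-Vi\~nas, F.D. Mazzitelli, arXiv:2412.03340.
\bibitem{FVZ} S.A. Franchino-Vi\~nas, N. Varacalli, O. Zanusso, arXiv:2608.25540.
\bibitem{WSF} M.F. Wondrak, W.D. van Suijlekom, H. Falcke, Phys. Rev. Lett. {\bf 130}, 221502 (2023).
\bibitem{FNP} A. Ferreiro, J. Navarro-Salas, S. Pla, Phys. Rev. Lett. {\bf 133}, 229001 (2024).
\bibitem{FMP} S.A. Franchino-Vi\~nas, F.D. Mazzitelli, S. Pla, arXiv:2602.18578.
\bibitem{ST} P. Semr\'en, G. Torgrimsson, arXiv:2606.23389.
\bibitem{AS} Yu.A. Ageeva, M.A. Stepanov, arXiv:2612.00124.
\bibitem{ZF} V.E. Zakharov, L.D. Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).
\bibitem{CGR} V.N. Pervushin, A.B. Arbuzov, B.M. Barbashov, R.G. Nazmitdinov, A. Borowiec, K.N. Pichugin, A.F. Zakharov, arXiv:1109.2789.
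\bibitem{CGR0} A.B. Arbuzov et al., arXiv:1007.0293.
\bibitem{DH} G. Dunne, T. Hall, Phys. Rev. D {\bf 58}, 105022 (1998).
\bibitem{Berezin} F.A. Berezin, {\it The Method of Second Quantization} (Academic Press, 1966).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd edn. (AMS, 2005), Ch.~9.
\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 93}, 615 (1954).
\bibitem{Vass} D.V. Vassilevich, Phys. Rep. {\bf 388}, 279 (2003).
\bibitem{Levin} B.Ya. Levin, {\it Lectures on Entire Functions} (AMS, 1996).
\bibitem{Akh} N.I. Akhiezer, {\it The Classical Moment Problem} (Oliver and Boyd, 1965).
\bibitem{GS} U.H. Gerlach, U.K. Sengupta, Phys. Rev. D {\bf 19}, 2268 (1979).
\bibitem{Kodama} H. Kodama, arXiv:0712.2703.
\bibitem{DW} N.V. Dang, M. Wrochna, arXiv:2202.06408.
\bibitem{Watson} G.N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd edn. (Cambridge University Press, 1944), \S13.73.
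\end{thebibliography}

\end{document}
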